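\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CS{{\mathcal S}}
\def\CE{{\mathcal E}}
\def\CY{{\mathcal Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\etop}{\operatorname{ent}_{\mathrm{top}}}
\newcommand{\fold}{\operatorname{fold}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Direct limits and equilibrium measures]{Direct limits, equilibrium measures,\\ and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

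\begin{abstract}
A matrix filter on a torus determines a direct limit of Hilbert spaces which carries a dilation and translations. Baggett, Larsen, Packer, Raeburn and Ramsay showed how to identify this limit once a candidate space and an intertwining isometry are known. We compute the limit with neither in hand, and decide exactly when the isometry exists. The limit is a finite direct sum indexed by the ergodic equilibrium measures of the filter, and each summand occurs with the multiplicity of the top Lyapunov exponent. For expansive dilations we assume only a square Dini condition, and this cannot be weakened. For Dini filters, and for scalar square Dini filters, the dilation need not be expansive.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that $A$ is an integer matrix, that $\beta$ is the dual endomorphism of $\T^d$, and that $M$ is a $p\times p$ matrix filter for $\beta$. Then $S_M:f\mapsto M(f\circ\beta)$ is an isometry on $H=L^2(\T^d,\C^p)$, and the direct limit $H_\infty=\varinjlim(H,S_M)$ carries a unitary dilation and a group of translations. This is the space in which $M$ has orthonormal scaling vectors, and one wants to know which space it is. The main theorem of Baggett, Larsen, Packer, Raeburn and Ramsay \cite[Theorem~4.1]{blprr} gives a conditional answer: an isometry $R:H\to K$ which intertwines the dilations and the translations extends to an embedding of $H_\infty$ in $K$. They find $R$ for low-pass filters satisfying Cohen's condition, and for the Cantor-set filter of Dutkay and Jorgensen \cite{dj}. Their theorem does not say which $K$ to try, nor whether $R$ exists.

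Several other results bear on this problem. For scalar filters in one variable, Bildea, Dutkay and Picioroaga \cite{bdp} obtained finite sums of copies of $L^2(\R)$ from cycles, and Dutkay \cite{dut} described the limit by a measure and a cocycle on a solenoid. Dutkay and R{\o}ysland \cite{dr} extended the solenoid model to matrix filters, and passed from it to $\R^d$ under a low-pass condition. Baggett, Merrill, Packer and Ramsay \cite{bmpr} distinguished the classical examples from the fractal ones by the atoms of fibre measures, and Dutkay, Jorgensen and Silvestrov \cite{djs} decomposed the limits of scalar filters into irreducibles. In the general models the measure is defined by the filter itself, so they leave open which filters have the same limit.

Here we solve the identification problem for all filters with a mild modulus of continuity. For an ergodic measure $\nu$ of $\beta$, let $r(\nu)$ be the number of Lyapunov exponents $\chi$ of $M$ such that $\ent(\nu)+2\chi$ is the topological entropy of $\beta$. We show that $r(\nu)=0$ for all but finitely many $\nu$, and that
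\[
H_\infty\cong K_U\oplus\bigoplus_{\nu\neq\mathrm{Haar}}K_\nu^{\oplus r(\nu)}.
\]
The spaces $K_\nu$, with their dilations and translations, do not depend on $M$. The summand $K_U$ comes from a unitary filter of size $r(\mathrm{Haar})$, and is absent for scalar filters of non-constant modulus. This formula replaces the hypothesis of \cite[Theorem~4.1]{blprr} by a necessary and sufficient condition. We make no low-pass, non-vanishing or irreducibility assumption. Unlike that theorem, however, our results are confined to the translation group $\Z^d$ and to continuous filters.

We state the main theorems in \S\ref{sec:id}. In \S\ref{sec:spec} we reduce them to a multiplicity calculation for a family of matrix-valued path measures. The main analytic step, in \S\ref{sec:cont}, is to show that these measures vary continuously in total variation. In \S\ref{sec:ent} we relate them to entropy and Lyapunov exponents, and in \S\ref{sec:count} we finish the proofs. In the last section we classify direct limits up to isomorphism, revisit the examples of \cite{blprr}, and show that the square Dini condition is sharp.

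\subsection*{Notation and standing assumptions}
We fix a $d\times d$ integer matrix $A$ with $N:=|\det A|\neq0$ and $\bigcap_nA^n\Z^d=\{0\}$; these are the standing assumptions of \cite{blprr} for the group $\Z^d$. We put $B=A^t$, write $\T^d=\R^d/\Z^d$ additively, and set $\beta x=Bx$. Then $\bigcup_n\ker\beta^n$ is dense, and $\beta$ is ergodic for Haar measure $dx$.

The matrix $A$ has no eigenvalue $z$ of modulus one. Indeed, $z^{-1}=\bar z$ would be an algebraic integer, so the minimal polynomial $q$ of $z$ would have $q(0)=\pm1$, and $A$ would be bijective on the non-zero group $\Z^d\cap\ker q(A)$. Thus $\R^d=E^u\oplus E^s$, where $B$ expands $E^u$ and contracts $E^s$. We call $A$ \emph{expansive} if $E^s=\{0\}$. We write $\ent(\nu)$ for the entropy of a $\beta$-invariant probability measure $\nu$. With $\Lambda:=-\log|\det(B|_{E^s})|$, the topological entropy is
\[
\etop=\ent(\mathrm{Haar})=\log|\det(B|_{E^u})|=\log N+\Lambda.
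\]

Norms of measures are total variation norms, and $\|\cdot\|_1$ and $\|\cdot\|_2$ on matrices are the trace and Hilbert--Schmidt norms. We write $b_\epsilon$ and $b'_\epsilon$ for the uniform probability measures on the $\epsilon$-balls about $0$ in $E^u$ and $E^s$, and push measures from $\R^d$ to $\T^d$ without comment. Hilbert spaces are separable.

\section{Identifying the direct limit}\label{sec:id}

A \emph{filter} is a Borel function $M:\T^d\to M_p(\C)$ such that $\sum_{\beta y=x}M(y)^*M(y)=N1$ for almost all $x$. Let $\omega(\epsilon)=\sup\{\|M(x+t)-M(x)\|:x\in\T^d,\ |t|\leq\epsilon\}$. We say that $M$ is \emph{regular} if either
\begin{itemize}
\item[(i)] $\int_0^1\omega(\epsilon)^2\,d\epsilon/\epsilon<\infty$, and $A$ is expansive or $p=1$; or
\item[(ii)] $\int_0^1\omega(\epsilon)\,d\epsilon/\epsilon<\infty$.
\end{itemize}
In particular, H\"older filters are regular for every $A$.

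A \emph{system} $(K,D,\lambda)$ consists of a unitary $D$ and a unitary representation $\lambda$ of $\Z^d$ on $K$ such that $D\lambda_kD^*=\lambda_{Ak}$. Isomorphisms and embeddings of systems are required to intertwine both $D$ and $\lambda$. The direct limit $H_\infty$ is the system containing $H$ in which $D$ extends $S_M$, $\lambda_k$ extends multiplication $\mu_k$ by $e^{2\pi ik\cdot x}$, and $\bigcup_nD^{-n}H$ is dense. Theorem~4.1 of \cite{blprr} says that an isometry $R:H\to K$ with
\begin{equation}\label{eq:R}
RS_M=DR\quad\text{and}\quad R\mu_k=\lambda_kR\ \text{ for }k\in\Z^d
\end{equation}
extends to an isomorphism of $H_\infty$ onto $\overline{\bigcup_nD^{-n}R(H)}$, and that the spaces $D^{-n}R(H)$ form a generalized multiresolution analysis (GMRA) of this subspace exactly when $S_M$ is a pure isometry.

Let $\CS=\{(\zeta_n)_{n\geq0}:\zeta_n\in\T^d,\ \beta\zeta_{n+1}=\zeta_n\}$ be the solenoid, with the shift $h(\zeta)=(\beta\zeta_0,\zeta_0,\zeta_1,\dots)$. The winding map $w:\R^d\to\CS$ is given by $w(t)_n=B^{-n}t$, and satisfies $h(w(t))=w(Bt)$. Every system has a spectral measure $P$ on $\CS$, determined by
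\[
D^{-n}\lambda_kD^n=\int e^{2\pi ik\cdot\zeta_n}\,dP(\zeta),
\]
and $D^*P(F)D=P(hF)$ for Borel sets $F$.

An invariant probability measure $\nu$ on $\T^d$ has a unique $h$-invariant lift $\hat\nu$ to $\CS$. We fix a non-degenerate Gaussian measure $\gamma$ on $E^u$, and set
\[
\nu^\sharp:=\hat\nu*w_*\gamma.
\]
This measure is quasi-invariant under $h$ and under translation by $w(E^u)$. We make $K_\nu:=L^2(\CS,\nu^\sharp)$ into a system by
\[
(Df)(\zeta)=\Big(\frac{d(\nu^\sharp\circ h)}{d\nu^\sharp}(\zeta)\Big)^{1/2}f(h\zeta),\qquad(\lambda_kf)(\zeta)=e^{2\pi ik\cdot\zeta_0}f(\zeta).
\]
For a Borel function $U:\T^d\to U(r)$, we write $K_U$ for $L^2(\CS,\C^r)$, formed with Haar measure, with the same translations and with $(Df)(\zeta)=U(\zeta_0)f(h\zeta)$. If $r=0$, then $K_U=\{0\}$.

Put $M_n(y)=M(y)M(\beta y)\cdots M(\beta^{n-1}y)$. For ergodic $\nu$, the Lyapunov exponents $\chi_1(\nu)\geq\dots\geq\chi_p(\nu)\geq-\infty$ are defined by
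\[
\chi_1(\nu)+\dots+\chi_k(\nu)=\inf_n\frac1n\int\log\|{\textstyle\bigwedge^k}M_n\|\,d\nu.
\]
We set
\[
r(\nu):=\#\{i:\ent(\nu)+2\chi_i(\nu)=\etop\},\qquad\CE:=\{\nu:r(\nu)\geq1\}.
\]
We will see that $\ent(\nu)+2\chi_1(\nu)\leq\etop$ always, so that $\CE$ consists of the ergodic \emph{equilibrium measures} of the sequence $\log\|M_n\|^2$.

\begin{theorem}\label{main}
Suppose that $M$ is a regular filter. Then $\CE$ is finite and non-empty, the measures $\nu^\sharp$ for $\nu\in\CE$ are mutually singular, and there is a unitary-valued function $U$ of size $r(\mathrm{Haar})$ such that
\begin{equation}\label{eq:main}
H_\infty\cong K_U\oplus\bigoplus_{\nu\in\CE\setminus\{\mathrm{Haar}\}}K_\nu^{\oplus r(\nu)}
\end{equation}
as systems.
\end{theorem}

The function $U$ is the restriction of $M$ to an Oseledets subbundle; see Proposition~\ref{haar}. From \eqref{eq:main} we obtain our sharpening of \cite[Theorem~4.1]{blprr}.

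\begin{theorem}\label{recog}
Suppose that $M$ is a regular filter, and that $(K,D,\lambda)$ is a system with spectral measure $P$. There is an isometry $R:H\to K$ satisfying \eqref{eq:R} if and only if
\begin{itemize}
\item[(a)] $P$ contains the spectral measure of $\bigoplus_{\nu\in\CE}L^2(\CS,\nu^\sharp)^{\oplus r(\nu)}$, and
\item[(b)] the system $K_U$ embeds in $K$.
\end{itemize}
We can choose $R$ with $\bigcup_nD^{-n}R(H)$ dense if and only if \textnormal{(b)} holds and the two spectral measures in \textnormal{(a)} are unitarily equivalent. The spaces $D^{-n}R(H)$ then form a GMRA for $K$ if and only if $S_U$ has no eigenvector.
\end{theorem}

When Haar measure is not in $\CE$, the conditions involving $U$ are vacuous. The existence of $R$ is then decided by finitely many spectral multiplicities.

\section{Spectral measures on the solenoid}\label{sec:spec}

From now until \S\ref{sec:sharp}, $M$ is a regular filter. We put $a=N^{-1/2}M$ and $a_n=N^{-n/2}M_n$. For every $x$ we have
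\[
\sum_{\beta^ny=x}a_n(y)^*a_n(y)=1,\quad\text{and hence}\quad\sum_{\beta^ny=x}\|a_n(y)\|^2\leq p.
\]
As in \cite{dr}, there is a positive matrix-valued measure $\tau_x$ on $\{\zeta:\zeta_0=x\}$ such that $\tau_x(\{\zeta_n=y\})=a_n(y)^*a_n(y)$ when $\beta^ny=x$. Checking on cylinder sets gives
\begin{gather}
(P(F)f\,|\,g)=\int(\tau_x(F)f(x)\,|\,g(x))\,dx\quad\text{for }f,g\in H,\label{eq:P}\\
\tau_x=\sum_{\beta^ny=x}a_n(y)^*(h^n_*\tau_y)a_n(y),\label{eq:markov}
\end{gather}
where $P$ is the spectral measure of $H_\infty$. We write $\tau:=\int\tr\tau_x\,dx$; for $p=1$ this is the measure of \cite[\S6]{blprr}.

By martingale convergence, the Borel function
\[
\Delta(\zeta):=\lim_n\frac{a_n(\zeta_n)^*a_n(\zeta_n)}{\tr a_n(\zeta_n)^*a_n(\zeta_n)},
\]
taken to be $0$ where undefined, is a density of $\tau_x$ with respect to $\tr\tau_x$ for every $x$. Let $s_k$ denote the $k$th largest eigenvalue, and define
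\[
\tau_x^k=s_k(\Delta)\tr\tau_x,\qquad
\kappa_x^k=\sum_{n\geq0}(2N)^{-n}\sum_{\beta^ny=x}h^n_*\tau_y^k,\qquad
\rho_k=\int\kappa_x^k\,dx.
\]
Since $s_k$ is homogeneous, we can compute $\tau_x^k$ using any dominating measure in place of $\tr\tau_x$.

The smallest closed $P$-invariant subspace $H'$ containing $H$ is generated by the constant functions. By \eqref{eq:P}, its multiplicity function is the rank of $\Delta$, relative to the measure $\tau$. The spaces $D^{-n}H'$ increase to $H_\infty$, and the multiplicity function of $H_\infty$ is the supremum of theirs. Hence $\rho_1\gg\dots\gg\rho_p$, and
\begin{equation}\label{eq:mult}
P\text{ is equivalent to the spectral measure of }\textstyle\bigoplus_{k=1}^pL^2(\CS,\rho_k).
\end{equation}
By uniqueness of the multiplicity classes, each $\rho_k$ is quasi-invariant under $h$.

A Borel set in $\CS$ is \emph{wandering} if its images under the powers of $h$ are disjoint. A system is \emph{dissipative} if its spectral measure is carried by countably many wandering sets. The next lemma is standard.

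\begin{lemma}\label{diss}
Suppose that $K$ is dissipative, that $K'$ is a system, and that an isometry $T:K\to K'$ intertwines the spectral measures. Then $K$ embeds in $K'$. If $T$ is onto, then $K\cong K'$.
\end{lemma}

\begin{proof}
Delete from each of the wandering sets the orbits of the earlier ones, and take the union. This gives one wandering set $F$ whose orbit carries $P$. The operator $D'^jTP(F)D^{-j}$ maps $P(h^{-j}F)K$ isometrically into $P'(h^{-j}F)K'$, is onto if $T$ is, and intertwines $P$ and $P'$. The sum over $j\in\Z$ also intertwines $D$ and $D'$.
\end{proof}

The Borel--Cantelli argument in the next proof is adapted from the scalar case in \cite{djs}.

\begin{prop}\label{haar}
There is a unitary-valued function $U$ of size $r(\mathrm{Haar})$ such that $H_\infty$ is the direct sum of a copy of $K_U$ and a dissipative system.
\end{prop}

\begin{proof}
Since $\int\|M_n\|^2\,dx\leq p$, the exponents for Haar measure are at most $0$, and exactly $r:=r(\mathrm{Haar})$ of them vanish. Let $V(y)$ be the space of vectors $v$ such that $M_n(y)^*v\to0$ exponentially. By the multiplicative ergodic theorem \cite{ru}, $V$ is a measurable field of codimension $r$ with $M(y)^*V(y)\subset V(\beta y)$, and the quotient cocycle has all its exponents equal to $0$.

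Thus $L:=V^\perp$ satisfies $M(y)L(\beta y)\subset L(y)$. Let $U(y)$ be the matrix of this restriction in measurable orthonormal bases. Then $\int\log|\det U|=0$, and the filter equation gives $\int\tr U^*U=r$. For positive $r\times r$ matrices $T$ we have $\tr T-r-\log\det T\geq0$, with equality only at $T=1$. Hence $U$ is unitary almost everywhere. Applying \cite[Theorem~4.1]{blprr} to the map $f\mapsto f(\zeta_0)$ identifies $K_U$ with the direct limit of $S_U$, which is the subsystem generated by the sections of $L$.

Let $Q$ be the projection on the complement of this subsystem, and let $\Pi(y)$ be the projection on $V(y)$. The sets $C_j=\{y:\sum_n\|\Pi(y)M_n(y)\|^2\leq j\}$ have conull union. For bounded $f\in H$,
\[
\sum_n\|P(\{\zeta_n\in C_j\})Qf\|^2=\sum_n\|Q(1_{C_j}\Pi S_M^nf)\|^2\leq j\|f\|_\infty^2.
\]
By the Borel--Cantelli lemma, the spectral measure of $Qf$ is carried by the wandering sets $\{\zeta:\zeta_n\in C_j,\ \zeta_l\notin C_j\text{ for all }l>n\}$. The vectors $D^{-n}Qf$ are dense in $QH_\infty$, so $QH_\infty$ is dissipative.
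\end{proof}

\section{Continuity of the path measures}\label{sec:cont}

For $t\in\R^d$, the map $y\mapsto y+B^{-n}t$ is a bijection of $\beta^{-n}(x)$ onto $\beta^{-n}(x+t)$. We measure its effect on the weights by
\[
d_n(x,t)=\sum_{\beta^ny=x}\big\|(a_n^*a_n)(y+B^{-n}t)-(a_n^*a_n)(y)\big\|.
\]
Thus $\sup_nd_n(x,t)=\|\tau_{x+t}-\tau_x*\delta_{w(t)}\|$.

\begin{prop}\label{cont}
There is an increasing function $\eta$, with $\eta(\epsilon)\to0$ as $\epsilon\to0$, such that
\[
d_n(x,t)\leq\eta(|t|)\quad\text{and}\quad d_n(x,B^ns)\leq\eta(|s|)
\]
for all $n\geq0$, $x\in\T^d$, $t\in E^u$ and $s\in E^s$.
\end{prop}

For positive scalar weights, the use of Hellinger estimates to exploit square summability is due to Johansson and \"Oberg \cite{jo}. For matrices the first-order errors need not be summable, and we must show that they mostly produce rotations which the weights do not detect.

Following Maassen and K\"ummerer \cite{mk}, we call a non-zero subspace $L\subset\C^p$ \emph{dark at $x$} if $a_n(y)|_L$ is a scalar multiple of an isometry whenever $\beta^ny=x$. Lines are always dark, and the dark pairs $(x,L)$ of a given dimension form a compact set. A set $\CY$ of dark pairs is \emph{invariant} if $(y,a(y)L)\in\CY$ whenever $(\beta y,L)\in\CY$ and $a(y)L\neq0$. The submultiplicativity used below is modelled on an argument for exterior squares in \cite{bfpp}.

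\begin{lemma}\label{dark}
Suppose that $\CY$ is a non-empty compact invariant set of dark pairs of dimension $r$, and that for $(x,L)\in\CY$ no subspace properly containing $L$ is dark at $x$. Then there is a constant $C$ such that
\[
\sum_{\beta^ny=x}\Big|\,\|a_n(y+B^{-n}t)v\|^2-\|a_n(y)v\|^2\Big|\leq C\Big(\sum_{j=1}^n\omega(|B^{-j}t|)^2\Big)^{1/2}
\]
for all $(x,L)\in\CY$, unit vectors $v\in L$, $t\in\R^d$ and $n\geq1$.
\end{lemma}

\begin{proof}
For $(x,L)\in\CY$ and $u\in\C^p$, put
\[
e_n(x,L,u)=\sum_{\beta^ny=x}\|a_n(y)|_L\|\,\dist(a_n(y)u,a_n(y)L).
\]
Each term is continuous, because the second factor is locally bounded and is continuous wherever the first is non-zero. Let $\theta_n$ be the maximum of $e_n$ over $\CY$ and $\|u\|\leq1$. The Cauchy--Schwarz inequality gives $\theta_n\leq1$. Since $e_j$ depends on $u$ only modulo $L$, grouping the terms of $e_{n+j}$ over the points of $\beta^{-n}(x)$ gives $e_{n+j}\leq\theta_je_n$. So $e_n$ decreases, and $\theta_{n+j}\leq\theta_n\theta_j$.

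Suppose that every $\theta_n$ is $1$. By compactness there are $(x,L)\in\CY$ and a unit vector $u\perp L$ such that $e_n(x,L,u)=1$ for all $n$. Equality in the Cauchy--Schwarz inequality forces $\|a_n(y)u\|=\|a_n(y)|_L\|$ and $a_n(y)u\perp a_n(y)L$ whenever $\beta^ny=x$. Then $L\oplus\C u$ is dark at $x$, contrary to hypothesis. Hence $\theta_n$ decays exponentially, and $\Theta:=\sum_n\theta_n<\infty$.

Now fix $(x,L)$, $t$, and a unitary $J:\C^r\to L$, and put $\omega_j=\omega(|B^{-j}t|)$. We view the sets $\beta^{-n}(x)$ as the disjoint levels of a tree. For $y$ at level $n$, let
\[
\Psi_y=a_n(y)J,\qquad\Psi'_y=a_n(y+B^{-n}t)J,\qquad c_y=\|\Psi_y\|,
\]
and let $Q_y$ be the projection on the orthogonal complement of the range of $\Psi_y$. Then $\Psi_y^*\Psi_y=c_y^21$, and on each level $\sum c_y^2=1$ and $\sum\|\Psi'_y\|_2^2=r$. Summing over level $n$, we define
\[
\ell_n=\sum_yc_y\|Q_y\Psi'_y\|_2,\qquad\phi_n=\sum_y\|\Psi_y^*\Psi'_y\|_1\leq r.
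\]

To estimate $\ell_n$, put $Z_y=(a(y+B^{-j}t)-a(y))\Psi'_{\beta y}$ for $y$ at level $j$. On that level $\sum\|Z_y\|_2^2\leq r\omega_j^2$. For $z$ at level $n$, telescoping gives
\[
\Psi'_z-\Psi_z=\sum_{j=1}^na_{n-j}(z)Z_{\beta^{n-j}z}.
\]
For $y$ at level $j$, applying the definition of $\theta_{n-j}$ to each column of $Z_y$ gives
\[
\sum_{\beta^{n-j}z=y}c_z\|Q_za_{n-j}(z)Z_y\|_2\leq r^{1/2}\theta_{n-j}c_y\|Z_y\|_2.
\]
Since $Q_z\Psi_z=0$, summing over $y$ and $j$ yields
\begin{equation}\label{eq:ell}
\ell_n\leq r\sum_{j=1}^n\theta_{n-j}\omega_j.
\end{equation}

To estimate $\phi_n$, choose unitaries $W_y$ such that $T_y:=\Psi_y^*\Psi'_yW_y\geq0$. Fix $y$ at level $n$ with $c_y>0$. The columns $V=(a(z))_{\beta z=y}$ and $V'=(a(z+B^{-n-1}t))_{\beta z=y}$ are isometries with $\|V-V'\|\leq\omega_{n+1}$. So $X:=1-V^*V'$ satisfies
\[
\|X\|\leq\omega_{n+1},\qquad\Real X=\tfrac12(V-V')^*(V-V')\leq\tfrac12\omega_{n+1}^2.
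\]
We have $\Psi'_yW_y=c_y^{-2}\Psi_yT_y+Q_y\Psi'_yW_y$, and $c_y^{-2}\Psi_yT_y\Psi_y^*$ is positive with trace $\tr T_y$. Therefore
\begin{align*}
\sum_{\beta z=y}\|\Psi_z^*\Psi'_z\|_1
&\geq\Real\sum_{\beta z=y}\tr(\Psi_z^*\Psi'_zW_y)=\tr T_y-\Real\tr(\Psi_y^*X\Psi'_yW_y)\\
&\geq(1-\tfrac12\omega_{n+1}^2)\tr T_y-r^{1/2}\omega_{n+1}c_y\|Q_y\Psi'_y\|_2.
\end{align*}
Thus $\phi_{n+1}\geq\phi_n-\frac r2\omega_{n+1}^2-r^{1/2}\omega_{n+1}\ell_n$. Since $\phi_0=r$, the estimate \eqref{eq:ell} and the Cauchy--Schwarz inequality give
\[
\sum_{\beta^ny=x}\|\Psi'_y-\Psi_yW_y^*\|_2^2=2(r-\phi_n)\leq(r+2r^{3/2}\Theta)\sum_{j=1}^n\omega_j^2.
\]
Finally, write $v=J\xi$. Darkness gives $\|\Psi_yW_y^*\xi\|=c_y=\|\Psi_y\xi\|$, so the last bound also holds for $\sum_y(\|\Psi'_y\xi\|-\|\Psi_y\xi\|)^2$. One more use of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}]
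Suppose first that $M$ satisfies (ii). The column $(a_n(y))_{\beta^ny=x}$ is a product of $n$ isometries, and telescoping gives $d_n(x,t)\leq2p\sum_{j=1}^n\omega(|B^{-j}t|)$ for all $t\in\R^d$. Both assertions follow, because $B^{-j}|_{E^u}$ and $B^j|_{E^s}$ decay exponentially. If (i) holds and $p=1$, they follow in the same way from Lemma~\ref{dark} with $\CY=\T^d\times\{\C\}$.

It remains to treat (i) for expansive $A$. For $v\in\C^p$, consider the measure $\xi(x,v,t):F\mapsto(\tau_{x+t}(F+w(t))v\,|\,v)$, and its oscillation
\[
o(x,v)=\limsup_{t,t'\to0}\|\xi(x,v,t)-\xi(x,v,t')\|.
\]
The measure $\xi(x+u,v,t)$ is the translate of $\xi(x,v,u+t)$ by $w(u)$, and
\[
\|\xi(x,v,t)-\xi(x,v',t)\|\leq(\|v\|+\|v'\|)\|v-v'\|.
\]
Hence $o$ is upper semicontinuous. The same estimate and \eqref{eq:markov} give
\[
o(x,v)\leq\sum_{\beta y=x}o(y,a(y)v).
\]
Let $Y$ be the compact set of pairs $(x,v)$ at which $o$ attains its maximum subject to $\|v\|=1$. Since $o$ is homogeneous of degree two in $v$, the last inequality shows that $(y,a(y)v/\|a(y)v\|)\in Y$ whenever $(\beta y,v)\in Y$ and $a(y)v\neq0$.

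Among the dark pairs $(x,L)$ such that $(x,v)\in Y$ for some $v\in L$, let $\CY$ consist of those of largest dimension. This set satisfies the hypotheses of Lemma~\ref{dark}, which shows that $o$ vanishes at a point of $Y$. So $o$ vanishes identically. Compactness of $\T^d$ now gives $\sup_x\|\xi(x,v,t)-\xi(x,v,0)\|\to0$ as $t\to0$, and polarization in $v$ gives the result.
\end{proof}

\begin{cor}\label{flow}
For all $x\in\T^d$ and $t\in E^u$, the measures $\kappa_{x+t}^k$ and $\kappa_x^k*\delta_{w(t)}$ are equivalent. In particular, $\rho_k$ is quasi-invariant under $w(E^u)$.
\end{cor}

\begin{proof}
Weyl's inequality for eigenvalues gives $\|\tau^k_{y+t}-\tau^k_y*\delta_{w(t)}\|\leq\eta(|t|)$. The terms in \eqref{eq:markov} have disjoint supports, so $\tau_y^k\leq\sum_{\beta^nz=y}\|a_n(z)\|^2h^n_*\tau_z^k$. If $\kappa_x^k(F)=0$ and $\beta^jy=x+t$, then
\begin{align*}
\tau_y^k\big(h^{-j}(F+w(t))\big)&\leq\sum_{\beta^nz=y}\|a_n(z)\|^2\,\tau_z^k\big(h^{-j-n}F+w(B^{-j-n}t)\big)\\
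&\leq p\,\eta(|B^{-j-n}t|),
\end{align*}
because $z-B^{-j-n}t$ belongs to $\beta^{-j-n}(x)$. Letting $n\to\infty$ shows that $\kappa^k_{x+t}(F+w(t))=0$. The converse follows by symmetry.
\end{proof}

\section{Entropy and Lyapunov exponents}\label{sec:ent}

We call a finite measure $\sigma$ on $\T^d$ \emph{smooth} if $\|\sigma*\delta_s-\sigma\|\to0$ as $s\to0$ in $E^s$. When $A$ is expansive, every measure is smooth. Smoothness is preserved by norm limits and by multiplication by continuous functions, and hence passes to measures which are absolutely continuous with respect to $\sigma$. If $\sigma$ is smooth, then $\sigma*b'_\epsilon\to\sigma$ in norm as $\epsilon\to0$, so $\sigma*\gamma$ and each $\sigma*b_\epsilon$ are absolutely continuous with respect to Haar measure.

We write $\hat\nu_x$ for the conditional measure of $\hat\nu$ given $\zeta_0=x$.

\begin{prop}\label{equil}
Every ergodic measure $\nu$ satisfies $\ent(\nu)+2\chi_1(\nu)\leq\etop$. Equality holds if and only if $\nu$ is smooth and $\hat\nu_x\ll\tr\tau_x$ for $\nu$-almost all $x$. In that case, for $\nu$-almost all $x$,
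\[
\hat\nu_x\ll\tau_x^k\ \text{ for }k\leq r(\nu),\quad\text{and}\quad\hat\nu_x\perp\kappa_x^k\ \text{ for }k>r(\nu).
\]
\end{prop}

For the proof we need two lemmas. Write $I(\sigma|\sigma')$ for relative entropy, and $I(\sigma)=I(\sigma|\mathrm{Haar})$. For a probability measure $\sigma$, let $g_\sigma(y)$ be the conditional probability of $y$ given $\beta y$. Ruelle's \emph{folding entropy} is
\[
\fold(\sigma):=-\int\log g_\sigma\,d\sigma=\log N-I(\sigma|\sigma*u),
\]
where $u$ is the uniform measure on $\ker\beta$. By the second formula it is concave, translation-invariant and weak* upper semicontinuous. The chain rule for relative entropy says that
\begin{equation}\label{eq:chain}
I(\sigma)=I(\beta_*\sigma)+\log N-\fold(\sigma).
\end{equation}
Let $\varrho_n$ be the law of $\sum_{j\geq n}B^jW_j$, where the $W_j$ are independent with law $b'_1$. Then $\varrho_n=B^n_*\varrho_0$, and $\varrho_0$ has compact support and a bounded density on $E^s$.

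\begin{lemma}\label{entropy}
Suppose that $\nu$ is ergodic and $\epsilon>0$, and put $\sigma_n=\nu*b_\epsilon*\varrho_n$. Then
\[
\lim_nn^{-1}I(\sigma_n)=\fold(\nu)+\Lambda-\ent(\nu).
\]
Consequently $\ent(\nu)\leq\fold(\nu)+\Lambda$, with equality if $\nu$ is smooth.\footnote{These two consequences are cases of theorems of Liu \cite{liu1,liu2}. The converse in \cite{liu2} needs a regularity condition on the Jacobian which we do not have, and Lemma~\ref{smooth} takes its place.}
\end{lemma}

\begin{proof}
For $0\leq j\leq n$, put $\sigma_{n,j}=\nu*B^{j-n}_*b_\epsilon*\varrho_j$, so that $\beta_*\sigma_{n,j}=\sigma_{n,j+1}$ and $\sigma_{n,n}=\sigma_n$. Concavity gives $\fold(\sigma_{n,j})\geq\fold(\nu)$. By semicontinuity, $\fold(\sigma_{n,j})\to\fold(\nu)$ as $j$ and $n-j$ tend to infinity. So \eqref{eq:chain} gives
\[
I(\sigma_{n,0})=I(\sigma_n)+n(\log N-\fold(\nu))+o(n),
\]
and we must show that $I(\sigma_{n,0})=n(\etop-\ent(\nu))+o(n)$.

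Choose balls $O^u\subset E^u$ and $O^s\subset E^s$ about $0$ which carry $b_\epsilon$ and $\varrho_0$, and let $O_n=B^{-n}O^u+O^s$. The volume of $O_n$ is a constant times $e^{-n\etop}$. A Bowen ball of order $n$ and small radius lies between translates of two multiples of $O_n$, with factors independent of $n$. Rescaling $O_n$ changes covering numbers by factors bounded independently of $n$. Thus Katok's entropy formula \cite{kat,bk} says that, for each $c\in(0,1)$, the least number of translates of $O_n$ which cover a set of $\nu$-measure at least $c$ is $e^{n\ent(\nu)+o(n)}$.

It follows that $\sigma_{n,0}$ gives mass at least $c$ to a set of Haar measure at most $e^{n(\ent(\nu)-\etop)+o(n)}$. Hence $I(\sigma_{n,0})\geq cn(\etop-\ent(\nu))-o(n)$, and we let $c\to1$. In the other direction, the density of $\sigma_{n,0}$ on $y+O_n$ is at most $Ce^{n\etop}\nu(y+2O_n)$, so
\[
I(\sigma_{n,0})\leq n\etop+\log C+\int\log\nu(y+2O_n)\,d\nu(y).
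\]
For $e'<\ent(\nu)$, taking a maximal disjoint family shows that $\{y:\nu(y+2O_n)\geq e^{-ne'}\}$ is covered by $O(e^{ne'})$ translates of $O_n$. Its $\nu$-measure therefore tends to $0$. This gives the upper bound, and proves the formula.

The inequality follows since $I\geq0$. If $\nu$ is smooth, then the densities of the $\sigma_n$ are averages of translates of one integrable function, and so are uniformly integrable. They are also $O(e^{n\Lambda})$, and hence $I(\sigma_n)=o(n)$.
\end{proof}

\begin{lemma}\label{smooth}
Suppose that $\nu$ is ergodic, that $\ent(\nu)=\fold(\nu)+\Lambda$, and that $\hat\nu_x\ll\tr\tau_x$ for $\nu$-almost all $x$. Then $\nu$ is smooth.
\end{lemma}

\begin{proof}
Define operators of norm $p$ on measures by
\[
T_n\sigma=\int\sum_{\beta^ny=x}\|a_n(y)\|_2^2\,\delta_y\,d\sigma(x).
\]
For probability measures $\sigma$ we have
\begin{equation}\label{eq:Tn}
\|T_n(\sigma*\delta_t)-(T_n\sigma)*\delta_{B^{-n}t}\|\leq p\sup_xd_n(x,t).
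\end{equation}
Fix $k$, and take $\epsilon=1/k$ in Lemma~\ref{entropy}. The measure $\sigma_n$ is an average of translates $\sigma_{n+k}*\delta_v$, and $I(\sigma_{n+k})-I(\sigma_n)$ is the corresponding average of $I(\sigma_{n+k}*\delta_v|\sigma_n)$. Since $I(\sigma_n)=o(n)$, Pinsker's inequality gives $n=n_k\geq k$ such that $\sigma_{n+k}$ is within $1/k$ in norm of a translate of $\sigma_n$. Thus, for all $s\in E^s$,
\[
\|\sigma_{n+k}*\delta_{B^ns}-\sigma_{n+k}\|\leq\|\varrho_0*\delta_s-\varrho_0\|+2/k.
\]
By \eqref{eq:Tn} and Proposition~\ref{cont}, the measure $\nu_k:=T_n\sigma_{n+k}$ satisfies
\[
\|\nu_k*\delta_s-\nu_k\|\leq p\big(\eta(|s|)+\|\varrho_0*\delta_s-\varrho_0\|+2/k\big).
\]
So any weak* limit point $\nu_\infty$ of the $\nu_k$ is smooth. Two more applications of \eqref{eq:Tn} show that $\|\nu_k-(T_{n_k}\nu)*B^{-n_k}_*b_{1/k}*\varrho_k\|\to0$. Hence $\nu_\infty$ is also a limit point of the $T_{n_k}\nu$.

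By hypothesis $\hat\nu\ll\int\tr\tau_x\,d\nu(x)$. So for each $c>0$ there is $C$ such that $\hat\nu$ is at most $C\int\tr\tau_x\,d\nu(x)$ plus a measure of mass $c$. Projecting to the $n$th coordinate gives $\int\varphi\,d\nu\leq C\int\varphi\,d(T_n\nu)+c$ for continuous $\varphi:\T^d\to[0,1]$. This inequality passes to $\nu_\infty$. Hence $\nu\ll\nu_\infty$, and $\nu$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equil}]
The $\hat\nu_{\zeta_0}$-measure of the $n$th cylinder containing $\zeta$ is $\prod_{j=1}^ng_\nu(\zeta_j)$. By martingale differentiation,
\[
G_n(\zeta):=\frac{a_n(\zeta_n)^*a_n(\zeta_n)}{\prod_{j=1}^ng_\nu(\zeta_j)}
\]
converges $\hat\nu$-almost everywhere to the density $G_\infty$ of the absolutely continuous part of $\tau_x$ with respect to $\hat\nu_x$. So $s_k(G_\infty)$ is the density of the absolutely continuous part of $\tau_x^k$. Also $\int\tr G_n\,d\hat\nu\leq p$.

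Put $c_k=\sum_{i\leq k}(\fold(\nu)+2\chi_i(\nu)-\log N)$. The theorems of Birkhoff and Kingman for $h^{-1}$, and the definition of the exponents, give
\[
\frac1n\log\|{\textstyle\bigwedge^k}G_n\|\to c_k\ \text{ almost everywhere},\qquad\int\log\|{\textstyle\bigwedge^k}G_n\|\,d\hat\nu\geq nc_k.
\]
Since $G_n$ converges, $c_1\leq0$, and hence every $c_k\leq0$.

If $c_k<0$, then $\bigwedge^kG_\infty=0$, so $\hat\nu_x\perp\tau_x^k$ almost everywhere. For almost all $x$ and every $n$, $\hat\nu_x$ is a convex combination of measures $h^n_*\hat\nu_y$ with $y$ in this conull set. Hence $\hat\nu_x\perp\kappa_x^k$. If $c_k=0$, then
\[
\int\log^-\|{\textstyle\bigwedge^k}G_n\|\,d\hat\nu\leq\int\log^+\|{\textstyle\bigwedge^k}G_n\|\,d\hat\nu\leq kp.
\]
By Fatou's lemma $\bigwedge^kG_\infty\neq0$ almost everywhere, and so $\hat\nu_x\ll\tau_x^k$.

Lemma~\ref{entropy} now gives
\[
\ent(\nu)+2\chi_1(\nu)\leq\fold(\nu)+\Lambda+2\chi_1(\nu)=\etop+c_1\leq\etop.
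\]
The last inequality is an equality exactly when $\hat\nu_x\ll\tr\tau_x$ almost everywhere. Given this, Lemmas~\ref{entropy} and~\ref{smooth} show that the first is an equality exactly when $\nu$ is smooth. When both are equalities, $c_k=0$ if and only if $k\leq r(\nu)$.
\end{proof}

\begin{remark}
For scalar weights over expanding maps, the link between equilibrium measures and path measures goes back to Ledrappier \cite{led}. For a finite set of matrices it appears in the relation between Kusuoka's measures \cite{kus} and matrix equilibrium states; see \cite{mor}.
\end{remark}

\section{Counting multiplicities}\label{sec:count}

We call a Borel set $F\subset\CS$ \emph{saturated} if it is invariant under $h$ and $w(E^u)$. For such sets $\nu^\sharp(F)=\hat\nu(F)$. The next lemma shows that the equilibrium measures account for all of $H_\infty$.

\begin{lemma}\label{exhaust}
There is $c>0$ such that, for every saturated set $F$ with $P(F)\neq0$, we have $\tau(F)\geq c$, and $\hat\nu(F)=1$ for some $\nu\in\CE$.
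\end{lemma}

\begin{proof}
The Borel function $X(x):=\tau_x(F)$ satisfies $0\leq X\leq1$ and $\|X(x+t)-X(x)\|\leq\eta(|t|)$ for $t\in E^u$. Since $P(F)$ commutes with $D$ and $\bigcup_nD^{-n}H$ is dense, there is a unit vector $f\in H$ with $(P(F)f\,|\,f)\geq1/2$. Put $f_n=S_M^nf$ and $q_n(x)=\|f_n(x)\|^2$. By \eqref{eq:P},
\begin{equation}\label{eq:half}
\int\tr(Xf_nf_n^*)\,dx\geq1/2\quad\text{for all }n.
\end{equation}
For $s\in E^s$, changing first the argument of $f$ and then that of $M_n$ gives
\begin{equation}\label{eq:qn}
\|q_n(\cdot+s)-q_n\|_{L^1}\leq2\|f(\cdot+B^ns)-f\|_{L^2}+\eta(|s|).
\end{equation}
The first term on the right tends to $0$, uniformly for bounded $s$. The measure $b_\epsilon*b'_\epsilon$ has a density bounded by some $C_\epsilon$. So every bounded Borel function $u\geq0$ satisfies
\begin{equation}\label{eq:ui}
\limsup_n\int(u*b_\epsilon)q_n\,dx\leq C_\epsilon\int u\,dx+\eta(\epsilon)\sup u.
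\end{equation}
The function $u=\|X(\cdot)\|$ satisfies $u\leq u*b_\epsilon+\eta(\epsilon)$, so \eqref{eq:half} and \eqref{eq:ui} give $1/2\leq C_\epsilon\tau(F)+2\eta(\epsilon)$. Fixing $\epsilon$ with $\eta(\epsilon)\leq1/8$ proves the first assertion.

Let $\Xi$ be a weak* limit point of the Ces\`aro means of the matrix measures $f_nf_n^*\,dx$, and let $\nu'=\tr\Xi$. By \eqref{eq:qn}, $\|\nu'*\delta_s-\nu'\|\leq\eta(|s|)$, so \eqref{eq:ui} also holds with $\nu'$ in place of $q_n\,dx$. Given $\epsilon$, choose a continuous function $X'$ with $\|X'\|\leq1$ such that $u:=\|X-X'\|$ has $C_\epsilon\int u\,dx\leq\epsilon$. Then $X'*b_\epsilon$ is continuous, and
\[
\|X-X'*b_\epsilon\|\leq\eta(\epsilon)+u*b_\epsilon
\]
pointwise. The integral of the right-hand side against $\nu'$, and the upper limit of its integrals against $q_n\,dx$, are at most $\epsilon+3\eta(\epsilon)$. So \eqref{eq:half} passes to the limit, and $\int\tr(X\,d\Xi)\geq1/2$.

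For $\varphi\in C(\CS)$ the function $x\mapsto\int\varphi\,d\tau_x$ is continuous, as one sees first when $\varphi$ depends on one coordinate. Hence the measure $\int\tr(\tau_x(\cdot)\,d\Xi(x))$ is a weak* limit point of the Ces\`aro means of $(P(\cdot)f_n\,|\,f_n)=(P(h^n\cdot)f\,|\,f)$. It is therefore $h$-invariant, and is the lift $\hat\nu'$ of $\nu'$. Thus $\hat\nu'(F)\geq1/2$, and $\hat\nu'_x\leq\tr\tau_x$ for $\nu'$-almost all $x$.

Let $\nu'=\int\nu\,d\varpi(\nu)$ be the ergodic decomposition. The component containing $x$ is determined by the averages along the forward orbit of $x$. So for almost all $\nu$ we have $\hat\nu_x=\hat\nu'_x\leq\tr\tau_x$ for $\nu$-almost all $x$. Translation by $E^s$ does not change the limits of these averages, and hence
\[
\int\|\nu*b'_\epsilon-\nu\|\,d\varpi(\nu)=\|\nu'*b'_\epsilon-\nu'\|\leq\eta(\epsilon).
\]
By Fatou's lemma, almost every $\nu$ is a norm limit of smooth measures, and so is smooth. Proposition~\ref{equil} shows that almost every $\nu$ lies in $\CE$. Some such $\nu$ has $\hat\nu(F)>0$, and then $\hat\nu(F)=1$ by ergodicity.
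\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\hat\nu$-almost all $\zeta$ the sequence $(\zeta_n)$ is equidistributed for $\nu$. The same holds for $\nu^\sharp$, because $w(t)_n\to0$ for $t\in E^u$. So the $\nu^\sharp$ are mutually singular. We will show that $\CE$ is finite and that
\begin{equation}\label{eq:rho}
\rho_k\ \text{ is equivalent to }\sum_{r(\nu)\geq k}\nu^\sharp.
\end{equation}

Suppose that $r(\nu)\geq k$ and $\rho_k(F)=0$. Then $\kappa_x^k(F)=0$ for Haar-almost all $x$. Since $\nu$ is smooth, $\kappa^k_{x+t}(F)=0$ for $(\nu\times\gamma)$-almost all $(x,t)$. Corollary~\ref{flow} and Proposition~\ref{equil} give $\hat\nu_x(F-w(t))=0$ for almost all $(x,t)$, and integrating gives $\nu^\sharp(F)=0$. Thus $\nu^\sharp\ll\rho_k$.

The shift and $w(E^u)$ define an action of the locally compact group $E^u\rtimes\Z$ on $\CS$. Every quasi-invariant measure $\sigma\ll\rho_1$ is equivalent to $\rho_1|_Z$ for a saturated set $Z$: take the set of $\zeta$ such that $d\sigma/d\rho_1$ is positive at $g\zeta$ for almost all group elements $g$, and use Fubini's theorem. Let $Z_\nu$ be such a set for $\nu^\sharp$, where $\nu\in\CE$. These sets are pairwise disjoint modulo $\rho_1$, and $\tau\ll\rho_1$ has mass $p$. So $\CE$ is finite by the first part of Lemma~\ref{exhaust}. The second part, applied to the complement of $\bigcup_\nu Z_\nu$, shows that $\CE$ is non-empty and that \eqref{eq:rho} holds for $k=1$.

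Now suppose that $\nu\in\CE$ and $k>r(\nu)$, and choose a saturated set $Z$ such that $\rho_k$ is equivalent to $\rho_1|_Z$. Then $\kappa_x^1|_Z\ll\kappa_x^k$ for Haar-almost all $x$. By Corollary~\ref{flow} this property of $x$ is invariant under $E^u$. Since $\nu*\gamma$ is absolutely continuous, it holds for $\nu$-almost all $x$. But $\hat\nu_x\ll\kappa_x^1$ and $\hat\nu_x\perp\kappa_x^k$, so $\hat\nu_x(Z)=0$. Thus $\nu^\sharp(Z)=0$ and $\nu^\sharp\perp\rho_k$, which proves \eqref{eq:rho}.

By \eqref{eq:mult} and \eqref{eq:rho}, $P$ is equivalent to the spectral measure of $\bigoplus_{\nu\in\CE}K_\nu^{\oplus r(\nu)}$. When $\nu$ is Haar measure, so is $\nu^\sharp$, and the summand $K_U$ of Proposition~\ref{haar} accounts for all of its multiplicity. The complement of $K_U$ is dissipative, and Lemma~\ref{diss} identifies it with the remaining sum in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recog}]
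By \cite[Theorem~4.1]{blprr}, the isometries satisfying \eqref{eq:R} are the restrictions of embeddings of $H_\infty$ in $K$. So the conditions are necessary by Theorem~\ref{main}. Conversely, (a) and Lemma~\ref{diss} give an embedding of the dissipative summand of $H_\infty$. Its range is orthogonal to the copy of $K_U$ in (b), because the spectral measures are mutually singular. If the spectral measures in (a) are equivalent, then Lemma~\ref{diss} identifies the dissipative summand with the whole complement of that copy.

By \cite[Theorem~3]{bfmp}, the isometry of a filter of finite size is pure if and only if it has no eigenvector. An eigenvector of $S_U$ gives one for $S_M$. An eigenvector $f$ of $S_M$ has a finite $h$-invariant spectral measure, which vanishes on wandering sets. So $f$ lies in $K_U$, and $U(\zeta_0)f(h\zeta)=zf(\zeta)$ with $|z|=1$. This equation shows that the $L^2$-distance from $f$ to the functions of $\zeta_n$ is independent of $n$. That distance tends to $0$, so $f$ is a function of $\zeta_0$, and is an eigenvector of $S_U$.
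\end{proof}

\section{Applications and examples}

\subsection{The isomorphism problem}

\begin{cor}\label{iso}
Suppose that $M$ and $M'$ are regular filters, possibly of different sizes. Their direct limits are isomorphic if and only if $r(\nu)=r'(\nu)$ for every ergodic $\nu$, and there is a unitary-valued Borel function $W$ on $\T^d$ such that $W(x)U(x)=U'(x)W(\beta x)$ almost everywhere.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the limits are isomorphic exactly when $r=r'$ and $K_U\cong K_{U'}$. An isomorphism of $K_U$ onto $K_{U'}$ is multiplication by a unitary-valued function satisfying $W(\zeta)U(\zeta_0)=U'(\zeta_0)W(h\zeta)$. The distance argument in the last proof shows that $W$ depends only on $\zeta_0$.
\end{proof}

The equilibrium measures can be read off from a Riesz product.

\begin{cor}\label{riesz}
For a regular filter $M$, the Ces\`aro means of $\tr(M_n^*M_n)\,dx$ converge weak* to a measure $\nu_M=\sum_{\nu\in\CE}c_\nu\nu$ in which every $c_\nu$ is positive. Regular scalar filters $m$ and $m'$ of non-constant modulus have isomorphic direct limits if and only if $\nu_m$ and $\nu_{m'}$ are equivalent. If $m$ has no zeros, this happens if and only if $|m|=|m'|$.
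\end{cor}

\begin{proof}
The measure $\tr(M_n^*M_n)\,dx$ is the image of $\tau$ under $\zeta\mapsto\zeta_n$. Almost every $\zeta\in Z_\nu$ is equidistributed for $\nu$, so the first assertion holds with $c_\nu=\tau(Z_\nu)$. For a scalar filter of non-constant modulus, $r(\mathrm{Haar})=0$ by Proposition~\ref{haar}, and $r$ is the characteristic function of $\CE$. So the second assertion follows from Corollary~\ref{iso}.

For $\nu\in\CE$, the proof of Proposition~\ref{equil} gives $\int\log(|m|^2/Ng_\nu)\,d\nu=0$. Equality in Jensen's inequality shows that, for $\nu$-almost all $x$, each $y\in\beta^{-1}(x)$ has conditional probability $|m(y)|^2/N$. If $m$ has no zeros, then the support of $\nu$ contains its own preimage, and so is all of $\T^d$. Thus $\nu$ determines the modulus of every regular scalar filter for which it is an equilibrium measure. Conversely, $\nu_m$ depends only on $|m|$.
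\end{proof}

\begin{example}
For $A=3$ and $m(x)=2^{-1/2}(1+e^{4\pi ix})$, the measure $\nu_m$ is the classical Riesz product $\prod_{j\geq0}(1+\cos(4\pi3^jx))\,dx$, which is ergodic. So the Hilbert space on the Cantor set in \cite{dj} and \cite[\S5]{blprr} is the single summand $K_{\nu_m}$.
\end{example}

\subsection{The winding line}

When $A$ is expansive, $w$ identifies $K_{\delta_0}$ with the classical system $L^2(\R^d)$ in the Fourier domain. The next result needs neither Cohen's condition nor convergence of an infinite product.

\begin{cor}
Suppose that $A$ is expansive and $M$ is regular. Then the multiplicity of $L^2(\R^d)$ in $H_\infty$ is the number of eigenvalues of $M(0)$ of modulus $N^{1/2}$, counted with multiplicity. The measure $\tau$ is carried by $w(\R^d)$ if and only if $\CE=\{\delta_0\}$, and $H_\infty\cong L^2(\R^d)$ if and only if, in addition, there is just one such eigenvalue.
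\end{cor}

\begin{proof}
The measure $\delta_0$ has entropy $0$, and its exponents are the logarithms of the moduli of the eigenvalues of $M(0)$. For $\nu\neq\delta_0$, equidistribution gives $\nu^\sharp(w(\R^d))=0$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Sharpness of the square Dini condition}\label{sec:sharp}

We use the familiar device of making the infinite product diverge to zero.

\begin{prop}
Suppose that $A$ is expansive, and that $\omega_0$ is a concave modulus of continuity with $\int_0^1\omega_0(\epsilon)^2\,d\epsilon/\epsilon=\infty$. Then there is a scalar filter with modulus of continuity $O(\omega_0)$ such that $r(\delta_0)=1$ but $P(w(\R^d))=0$. In particular, \eqref{eq:main} fails for this filter.
\end{prop}

\begin{proof}
Let $m_0(x)=N^{-1/2}\sum_ke^{2\pi ik\cdot x}$, where $k$ runs over representatives of $\Z^d/A\Z^d$; this is a filter. Put $\varphi(x)=\min\{1/2,\omega_0(\dist(x,0))\}$ and
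\[
m(x)=\big((1-\varphi(\beta x)^2)|m_0(x)|^2+\varphi(\beta x)^2\big)^{1/2}.
\]
Then $m$ is a filter. It is a Lipschitz function of $|m_0|$ and $\varphi\circ\beta$, so its modulus of continuity is $O(\omega_0)$. Since $m(0)=N^{1/2}$, we have $r(\delta_0)=1$.

For $t\neq0$ we have $|B^{-n}t|\geq\|B\|^{-n}|t|$ and $B^{-n}t\to0$, so $\sum_n\varphi(B^{-n}t)^2=\infty$. Hence
\[
\tau_t(\{w(t)\})=\prod_{n\geq1}\frac{m(B^{-n}t)^2}{N}\leq\prod_{n\geq0}\big(1-(1-N^{-1})\varphi(B^{-n}t)^2\big)=0.
\]
The set $w(\R^d)$ meets each fibre $\{\zeta_0=x\}$ in a countable set, so $\tau(w(\R^d))=0$. Since $w(\R^d)$ is $h$-invariant, $P(w(\R^d))=0$.
\end{proof}

\section*{Conclusions}

For a regular filter, the direct limit is determined by finitely many equilibrium measures, the multiplicities of their top Lyapunov exponents, and, when Haar measure is among them, one unitary cocycle. The classical and fractal spaces of \cite{blprr} are individual terms of the same formula, and the formula decides when the intertwining isometry required there exists. For expansive dilations our condition on the modulus of continuity is the best possible, for filters of every size. One case is left open: when $A$ is not expansive and $p>1$, we do not know whether the Dini condition can be relaxed to the square Dini condition.

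\end{document}
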